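# Optimal inference for homogenized diffusions from multiscale data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe the slow variable of a fast/slow system on $[0,T]$, knowing neither the fast dynamics nor the scale parameter $\varepsilon$. We determine the minimax rates for estimating the homogenized drift and diffusion, and attain them with a data-driven choice of scale. The drift rate is $T^{-1/2}+\varepsilon$. When $T\to\infty$ and $\varepsilon^2T\to0$, our drift estimator is asymptotically efficient and a Bernstein–von Mises theorem holds. For fixed $T$ the diffusion rate is $\varepsilon\sqrt{\log(1/\varepsilon)}$ if $\varepsilon$ is known, and not knowing $\varepsilon$ costs exactly a factor $\sqrt{\log\log(1/\varepsilon)}$. The upper bounds and limit theorems hold for fully coupled stochastic systems and for fully coupled deterministic chaotic maps.

## 1. Introduction

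A slow variable $x$, coupled to fast variables that relax in time $\varepsilon^2$, converges as $\varepsilon\to0$ to a diffusion with generator $L=F\cdot\nabla+\frac12a:\nabla^2$. How well can $F$ and $a$ be learned from one path of $x$?

### Previous results

Pavliotis and Stuart [1] and Papavasiliou, Pavliotis and Stuart [2] showed that maximum likelihood for the limiting equation is inconsistent, and that subsampling at a suitable $\varepsilon$-dependent rate restores consistency. The paper [2] ends with four open problems: efficient procedures when $\varepsilon$ is unknown, Bayesian inference, the value of random sampling, and deterministic fast dynamics. The strongest later results that I know of are the following.

* Filtering the data gives consistent estimators for two-scale potentials without knowledge of $\varepsilon$, when first $T\to\infty$ and then $\varepsilon\to0$ [3, 4].
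* Minimum distance estimators are studied in [5, 6]. A central limit theorem in a joint limit is proved there for a class of one-dimensional models.
* On a fixed time interval, optimally subsampled quadratic variation has error of order $\varepsilon^{2/3}$ (see [8]). Error $O(\varepsilon)$ is proved for a different estimator in a scalar Ornstein–Uhlenbeck example [7], and observed numerically in [8].
* A data-driven subsampling rule is proposed in [9]. Its supporting theorems concern single-scale equations.
* Efficiency results exist in the different regime of small noise, where the limit is an ODE [10].
* For chaotic fast dynamics, homogenization is known [11, 12], and estimators have been tested numerically [6, 13].

To my knowledge, no minimax lower bound, rate-optimal adaptive estimator or efficient estimator was known for this problem.

### What is new

With $\ell=\log(1/\varepsilon)$, we prove upper and lower bounds for the following rates.

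| | $\varepsilon$ known | $\varepsilon$ unknown |
|---|---|---|
| drift | $T^{-1/2}+\varepsilon$ | $T^{-1/2}+\varepsilon$ |
| diffusion | $\varepsilon+\varepsilon\sqrt{\ell/T}$ | $\varepsilon+\varepsilon\sqrt{\ell\log\ell/T}$ |

We also reconstruct the likelihood of the homogenized model accurately enough to attain its Fisher information. This holds in the whole range $1\ll T\ll\varepsilon^{-2}$, which cannot be enlarged. We assume no reversibility, stationarity or mixing of the coupled system. The lower bounds allow use of the entire path, so no sampling scheme, random or otherwise, can improve the rates.

The scope has three limits. The slow variable lives on a torus and is observed continuously. The deterministic systems are expanding maps, not flows. The logarithmic lower bounds use the fact that the number of fast variables is unknown.

### Sources of the methods

Comparing two lags is familiar from mean-square-displacement plots and from econometrics [14]. The selection rule is Lepski's [15], and iterated-logarithm costs of adaptation occur for analytic functions in [16]. We use the correctors of [17] and a smooth version of Dolgopyat's standard pairs [11]. The change of measure in Theorem 3(d) resembles the importance sampling controls of [18].

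## 2. Setting and results

Throughout, $x\in\mathbb T^d$, $|x-x'|$ is the torus distance, $T\ge1$, and $\varepsilon\le\varepsilon_0$ is small. Constants $c,C$ never depend on $\varepsilon$ or $T$. We write $\|\cdot\|_p$ for the $L^p(\mathbb P)$ norm, and $O_2(u)$ for a random variable of $L^2$ norm at most $Cu$.

### 2.1 Models

**Model S (stochastic).** Let $y\in\mathbb T^m$ or $\mathbb R^m$, and
$$dx=(\varepsilon^{-1}f_0+f_1)\,dt+\alpha\,dW,\qquad dy=(\varepsilon^{-2}g_0+\varepsilon^{-1}g_1)\,dt+\varepsilon^{-1}\beta\,dW.$$
All coefficients depend on $(x,y)$. This is the homogenization problem of [2], and $f_0=g_1=0$ gives its averaging problem. The generator is $\varepsilon^{-2}(L_0+\varepsilon L_1+\varepsilon^2L_2)$, where
$$L_0=g_0\cdot\nabla_y+\tfrac12\beta\beta^{\top}\!:\nabla_y^2,\qquad L_2=f_1\cdot\nabla_x+\tfrac12\alpha\alpha^{\top}\!:\nabla_x^2,$$
$$L_1=f_0\cdot\nabla_x+g_1\cdot\nabla_y+\alpha\beta^{\top}\!:\nabla_x\nabla_y.$$
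Put $\|h\|_{j,q}=\max_{i\le j}\sup(1+|y|)^{-q}|D^ih|$, with $|y|:=0$ on a torus. Derivatives carry operator norms, and the values of $\alpha,\beta$ carry Hilbert–Schmidt norms. We assume:

* **(S1)** For each $j$, the coefficients are bounded in some norm $\|\cdot\|_{j,q}$.
* **(S2)** The frozen semigroup $P_s$, which solves $\partial_sP_sh=L_0P_sh$, has invariant laws $\rho_x$. With $\bar h(x)=\int h(x,y)\rho_x(dy)$, we have $\bar f_0=0$. For each $j$ there is $j'$, and then for each $q$ there are $q',C,c>0$, such that
$$\|\bar h\|_{C^j}+e^{cs}\|P_sh-\bar h\|_{j,q'}\le C\|h\|_{j',q}.$$
* **(S3)** For each $p$, $\mathbb E|y_0|^p\le C_p$ and $\mathbb E[|y_{t+s}|^p\mid\mathcal F_t]\le C_p(1+e^{-s/(C_p\varepsilon^2)}|y_t|^p)$.

These are standard properties when $y\in\mathbb T^m$, the coefficients are smooth, $\bar f_0=0$ and $\beta\beta^\top>0$. Conditions (S2) and (S3) also cover a stable Ornstein–Uhlenbeck frozen process with bounded $g_1$. Thus both examples of [2], with periodic potentials, are included.

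**Model D (deterministic).** Fix smooth $f_0,f_1,g$ on $\mathbb T^d\times\mathbb T^m$ with $\sup\|(\partial_yg)^{-1}\|<1$, and let
$$X_{n+1}=X_n+(\varepsilon f_0+\varepsilon^2f_1)(X_n,Y_n),\qquad Y_{n+1}=g(X_n,Y_n),\qquad x_t=X_{\lfloor t/\varepsilon^2\rfloor}.$$
Here $X_0$ is fixed and $Y_0$ has a fixed smooth positive density. Let $\rho_x$ be the invariant density of $g(x,\cdot)$, define $\bar h$ as above, and assume $\bar f_0=0$. We take $\varepsilon$ to be a power of $2$, so that dyadic lags are whole numbers of steps. Put $U_0h(x,y)=h(x,g(x,y))$, $P_n=U_0^n$, and
$$L_0=U_0-\mathrm{Id},\qquad L_1=f_0\cdot U_0\nabla_x,\qquad L_2=f_1\cdot U_0\nabla_x+\tfrac12f_0f_0^\top\!:U_0\nabla_x^2.$$
In this model, integrals over fast time mean sums.

**The homogenized generator.** In both models let $Gh=\int_0^\infty(P_sh-\bar h)\,ds$, so that $-L_0Gh=h-\bar h$ and $\overline{Gh}=0$. In Model D this series converges as a distribution in $y$ (Section 6). For $\varphi=\varphi(x)$ define
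$$L\varphi=\overline{L_1GL_1\varphi+L_2\varphi}=:F\cdot\nabla\varphi+\tfrac12a:\nabla^2\varphi.$$
In Model S, with $\Phi=Gf_0$ and $\sigma=\alpha+\nabla_y\Phi\,\beta$, this gives the formulas of [2]:
$$F=\overline{f_1+L_1\Phi},\qquad a=\overline{\sigma\sigma^\top}.\tag{1}$$
We assume $a\ge c\,\mathrm{Id}$. Then $L$ has a unique invariant law $\pi$, whose density is bounded below by Harnack's inequality.

Let $\mathcal S_\varepsilon$ be the class of all Model S systems satisfying these assumptions with a fixed list of constants. The dimension $m$, the coefficients and the initial law are otherwise arbitrary. All upper bounds below are uniform over $\mathcal S_\varepsilon$.

### 2.2 Estimators

Let $H=H^{d+2}(\mathbb T^d)$, with scalar, vector or matrix values. It is an algebra that embeds in $C^1$. Let $\|\cdot\|_*$ be the norm of the dual $H^*$. The evaluation functional $\mathrm{ev}_z\in H^*$ is Lipschitz in $z$.

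Put $I=[\frac14,T-\frac14]$ and $\psi(v)=(\sin(2\pi v_i)/2\pi)_{i\le d}$. For $\delta=\delta_j:=2^{-j}$, $j\ge3$, define
$$\mu=\frac1{|I|}\int_I\mathrm{ev}_{x_t}\,dt,\qquad J_\delta=\frac1{|I|}\int_I\frac{\psi(x_{t+2\delta}-x_t)-\psi(x_{t+\delta}-x_t)}{\delta}\,\mathrm{ev}_{x_t}\,dt.$$
Define $A_\delta$ in the same way, with $\psi\psi^\top$ in place of $\psi$. The occupation measure $\mu$ is observed, and $J_\delta,A_\delta$ estimate $F\mu,a\mu$.

**Selection rule.** Given statistics $S_j$ and decreasing thresholds $b_j$ for $3\le j\le j_{\max}$, let $\hat\jmath$ be the supremum of those $j$ for which
$$\|S_i-S_{i'}\|_*\le b_i+b_{i'}\quad\text{for all }i,i'\le j.$$
Output $S_{\hat\jmath}$, or $\lim S_j$ if $\hat\jmath=\infty$. Fix a constant $\kappa$.

* $\hat J$ is the output for $S_j=J_{\delta_j}$, $b_j=\kappa\delta_j^{2/3}$ and $j_{\max}=j_T:=\max(3,\lfloor\frac34\log_2T\rfloor)$.
* $\hat A$ is the output for $S_j=A_{\delta_j}$, $b_j=\kappa\big(\delta_j^{2/3}+\sqrt{\delta_j\log j/T}\big)$ and $j_{\max}=\infty$.

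Neither estimator uses $\varepsilon$.

**Theorem 1 (upper bounds).** In both models there is $\kappa_0$, independent of $\varepsilon$ and $T$, such that for all $\kappa\ge\kappa_0$ and $u\ge1$:

(a) $\mathbb P\big(\|\hat J-F\mu\|_*>C\kappa u\,(T^{-1/2}+\varepsilon)\big)\le C/u^2$.

(b) $\mathbb P\big(\|\hat A-a\mu\|_*>C\kappa\,\varepsilon(1+\sqrt{\ell\log\ell/T})\big)\le C/\kappa^2$.

(c) For a deterministic lag $\delta\asymp\varepsilon^2\ell$, $\|A_\delta-a\mu\|_*=O_2\big(\varepsilon(1+\sqrt{\ell/T})\big)$.

No parametric form is assumed here. If $a$ is constant, then $\langle\hat A,1\rangle$ estimates $a$ itself at the rate in (b).

Now suppose that $F$ belongs to a family $(F_\theta)_{\theta\in\Theta}$, smooth in $(\theta,x)$. The set $\Theta$ is finite-dimensional, compact and convex with nonempty interior, and $\|F_\theta-F_{\theta'}\|_{L^2}\ge c|\theta-\theta'|$.

About $a$ we need only know a compact set $\mathcal A\subset H$ of uniformly positive definite matrix fields that contains it. For example, $\mathcal A$ may be given by an ellipticity bound and an $H^{d+3}$ bound. Let $\hat a$ minimize $\|A_{\delta_{j_T}}-a'\mu\|_*$ over $a'\in\mathcal A$. Fix $\kappa\ge\kappa_0$, and let $\hat\theta$ maximize
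$$\Lambda(\theta)=T\Big(\langle\hat J,\hat a^{-1}F_\theta\rangle-\tfrac12\mu(F_\theta^\top\hat a^{-1}F_\theta)\Big).$$

**Theorem 2 (efficiency).** In both models the following hold.

(a) If $F=F_\theta$, then $\mathbb E|\hat\theta-\theta|\le C(T^{-1/2}+\varepsilon)$.

(b) Take a sequence of systems with homogenized coefficients $(F_{\theta_T},a)$, where $T\to\infty$, $\varepsilon^2T\to0$ and $\theta_T\to\theta_0\in\operatorname{int}\Theta$. Then
$$\sqrt T(\hat\theta-\theta_T)\Rightarrow N(0,\mathcal I^{-1}),\qquad\mathcal I=\pi\big(\partial_\theta F^\top a^{-1}\partial_\theta F\big)\big|_{\theta_0}.$$
For any continuous positive prior density $p$ on $\Theta$, the total variation distance between the posterior proportional to $e^{\Lambda}p$ and $N(\hat\theta,(T\mathcal I)^{-1})$ tends to $0$ in probability.

**Theorem 3 (lower bounds).** Suppose that the constants defining $\mathcal S_\varepsilon$ are sufficiently generous.

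(a) Let $(F,a)$ and $(F',a')$ be uniformly smooth and elliptic, and differ by $O(\varepsilon)$ in every $C^j$. They are the homogenized coefficients of two systems in $\mathcal S_\varepsilon$ whose slow variables have the same law.

(b) For all $\varepsilon,T$ and every estimator $\tilde a$, some system in $\mathcal S_\varepsilon$ with $F=0$ and constant $a$ satisfies
$$\mathbb P\big(|\tilde a-a|\ge c\varepsilon\sqrt{\ell/T}\big)\ge3/8.$$
Likewise, every estimator of $\theta$ errs by at least $cT^{-1/2}$ with probability at least $3/8$ for some system.

(c) Fix $T$ and an estimator $\tilde a$ that does not depend on $\varepsilon$. There are arbitrarily small $\varepsilon$, and systems in $\mathcal S_\varepsilon$ with $F=0$ and constant $a$, such that
$$\mathbb P\big(|\tilde a-a|\ge c\varepsilon\sqrt{\ell\log\ell/T}\big)\ge3/4.$$

(d) Take any sequence of systems in $\mathcal S_\varepsilon$ with $y$ on a torus and homogenized coefficients $(F_{\theta_0},a)$, where $\varepsilon\to0$ and $T\to\infty$. These systems embed in families with homogenized coefficients $(F_\theta,a)$ that are locally asymptotically normal at $\theta_0$ with information $\mathcal I$, when $(x,y,W)$ is fully observed.

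Parts (a)–(c) give the lower bounds in the table. Part (a) is a limit of identifiability: the data determine the homogenized equation only up to $O(\varepsilon)$. It also shows that no estimator satisfies Theorem 2(b) on $\mathcal S_\varepsilon$ if $\varepsilon^2T\not\to0$, since parameters $cT^{-1/2}$ apart can then produce identically distributed data.

By (d) and Hájek's convolution theorem, no regular estimator has asymptotic covariance smaller than $\mathcal I^{-1}$. This remains true for estimators that know $\varepsilon$ and see the fast variables.

## 3. Proof of Theorem 1

The statistical arguments use the dynamics only through the following proposition, proved in Sections 5 and 6.

**Proposition 4.** There is a constant $K$ such that the following holds with $\tau=K\varepsilon^2\ell$. On an extension of the probability space there are a filtration $(\mathcal F_t)$, an adapted process $\tilde x$ with $|x_t-\tilde x_t|=O_2(\varepsilon^4)$, and adapted $w_r\ge0$ with $\|w_r\|_2\le K$. For $r\ge0$ and $r+\tau\le s\le t\le s+1$ they satisfy
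$$\mathbb E\big[|\tilde x_t-\tilde x_s|^8\mid\mathcal F_r\big]\le K(1+\varepsilon w_r)(t-s+\varepsilon^2)^4,\tag{A}$$
$$\Big\|\mathbb E\Big[\varphi(\tilde x_t)-\varphi(\tilde x_s)-\int_s^tL\varphi(\tilde x_u)\,du\,\Big|\,\mathcal F_r\Big]\Big\|_2\le K\|\varphi\|_{C^K}\big(\varepsilon(t-s)+\varepsilon^2\big).\tag{B}$$
The term $\varepsilon^2$ in (B) can be omitted when $t-s=2^{-j}\ge\tau$.

The last sentence is the key point. After a short delay, the bias $\varepsilon^2/\delta$ that limits ordinary subsampling is absent.

For $\delta\ge\tau$, replacing $x$ by $\tilde x$ changes $\mu,J_\delta,A_\delta$ by $O_2(\varepsilon^2)$. This is absorbed in all estimates below, so we write $x$ for $\tilde x$. By expanding in Fourier series, (B) also applies to $H^*$-valued test functions $\Psi(z,\cdot)$ with $z$ being $\mathcal F_r$-measurable, provided they are smooth uniformly in $z$.

**Lemma 5.** Let $\delta=2^{-j}\in[\tau,\frac18]$. Then
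$$\|J_\delta-F\mu\|_*\le C\delta+O_2(\varepsilon+T^{-1/2}),$$
$$\|A_\delta-a\mu\|_*\le C\delta+O_2\big(\varepsilon+\delta^{1/4}\sqrt{\delta/T}\big)+M_\delta,$$
where $\|M_\delta\|_p\le C\sqrt{p\delta/T}$ for $2\le p\le2+2\log j$.

*Proof.* Let $\Psi(z,x)$ be $\psi(x-z)\mathrm{ev}_z$ or $\psi\psi^\top(x-z)\mathrm{ev}_z$, and let $B(z,\cdot)=L\Psi(z,\cdot)$. Since $\psi(v)=v+O(|v|^3)$, the value $B(z,z)$ is $F(z)\mathrm{ev}_z$ or $a(z)\mathrm{ev}_z$ respectively. Put
$$V_t=\delta^{-1}\big(\Psi(x_t,x_{t+2\delta})-\Psi(x_t,x_{t+\delta})\big).$$
Write $V_t-B(x_t,x_t)=\eta_t+\zeta_t$, where $\eta_t$ is the conditional mean given $\mathcal F_{t-2\delta}$. The error to be bounded is
$$|I|^{-1}\int_I(\eta_t+\zeta_t)\,dt.\tag{2}$$

*Bias.* The sharp form of (B), with $r=t$, gives
$$\mathbb E[V_t\mid\mathcal F_t]=\delta^{-1}\int_{t+\delta}^{t+2\delta}\mathbb E[B(x_t,x_u)\mid\mathcal F_t]\,du+O_2(\varepsilon).$$
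With $z=x_{t-\delta}$,
$$B(x_t,x_u)-B(x_t,x_t)=B(z,x_u)-B(z,x_t)+O(|x_t-z|\,|x_u-x_t|).$$
Given $\mathcal F_{t-\delta}$, the difference on the right has conditional mean of norm at most $C\delta+O_2(\varepsilon)$, by (B). Given $\mathcal F_{t-2\delta}$, the same bound holds for the last term, by (A). Hence $\|\eta_t\|_*\le C\delta+O_2(\varepsilon)$.

*Variance.* Any process $\zeta_t$ that is $\mathcal F_{t+2\delta}$-measurable and centred given $\mathcal F_{t-2\delta}$ has orthogonal values at times $4\delta$ or more apart. Therefore
$$\mathbb E\Big\|\int_I\zeta_t\,dt\Big\|_*^2\le8\delta T\sup_t\mathbb E\|\zeta_t\|_*^2.\tag{3}$$
For the drift, (A) gives $\mathbb E\|\zeta_t\|_*^2\le C/\delta$. This proves the first claim.

*Tails.* For the diffusion, (A) gives $\mathbb E[\|\zeta_t\|_*^4\mid\mathcal F_{t-2\delta}]\le C(1+\varepsilon w_{t-2\delta})$. Let $\zeta'_t$ be
$$\zeta_t\,\mathbf 1\{\|\zeta_t\|_*\le\delta^{-1/4},\ \varepsilon w_{t-2\delta}\le1\}$$
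minus its conditional mean given $\mathcal F_{t-2\delta}$. The Markov and Cauchy–Schwarz inequalities give
$$\mathbb E\|\zeta_t-\zeta_t'\|_*^2\le C(\delta^{1/2}+\varepsilon)\le C\delta^{1/2}.$$
By (3), $\zeta-\zeta'$ contributes $O_2(\delta^{1/4}\sqrt{\delta/T})$ to (2).

Next write $\int_I\zeta_t'\,dt=\int_0^{4\delta}\sum_n\zeta'_{u+4n\delta}\,du$, summing over times in $I$. Each sum is a Hilbert space martingale. Its increments are bounded by $b=2\delta^{-1/4}$ and its conditional variances add up to at most $v=CT/\delta$. Pinelis's inequality [19, Theorem 4.1] bounds the $L^p$ norm of such a martingale by $C(\sqrt{pv}+pb)$ for $p\ge2$. Since $p\delta^{1/2}\le C$, Minkowski's inequality gives the claim for $M_\delta=\||I|^{-1}\int_I\zeta'_t\,dt\|_*$. ∎

Theorem 1(c) follows by taking the dyadic $\delta\in[\tau,2\tau)$. For the other parts we use an immediate property of the selection rule:
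$$\|S_j-S\|_*\le b_j\ \text{ for all }j\le j^*\quad\Longrightarrow\quad\hat\jmath\ge j^*\ \text{ and }\ \|S_{\hat\jmath}-S\|_*\le3b_{j^*}.\tag{4}$$
Choose $\kappa_0$ so that the deterministic terms $C\delta_j$ in Lemma 5 are at most $b_j/3$.

**Proof of (a).** Put $\omega=\varepsilon+T^{-1/2}$. If $u\omega>1/4$, use $\|\hat J-J_{1/8}\|_*\le2b_3$, Lemma 5 and Chebyshev's inequality.

Otherwise let $j^*$ be the largest $j$ with $\delta_j^{2/3}\ge u\omega$. Then $3\le j^*\le j_T$ and $\delta_{j^*}\ge\varepsilon^{3/2}\ge\tau$. The hypothesis of (4) fails with probability at most
$$C\sum_{j\le j^*}\omega^2\delta_j^{-4/3}\le C/u^2.$$
Since $b_{j^*}\le2\kappa u\omega$, part (a) follows. We also obtain
$$\mathbb P(\delta_{\hat\jmath}^{2/3}>2u\omega)\le C/u^2.\tag{5}$$

**Proof of (b).** The ratios $b_{j+1}/b_j$ lie in $[0.5,0.8]$. Let $j^*$ be the largest $j$ with $\delta_j\ge\tau$ and $b_j\ge\kappa\varepsilon$. Then $j^*\le C\ell$, and
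$$b_{j^*}\le2b_{j^*+1}\le C\kappa\big(\varepsilon+\tau^{2/3}+\sqrt{\tau\log\ell/T}\big),$$
which is of the required order. Apply Chebyshev's inequality to the $O_2$ term of Lemma 5, and Markov's inequality with $p=2+2\log j$ to $M_{\delta_j}$. For $\kappa_0$ large, the hypothesis of (4) fails with probability at most
$$\sum_{j\le j^*}\Big(\frac{C\varepsilon^2}{b_j^2}+\frac{C\delta_j^{1/2}}{\kappa^2}+(C/\kappa)^{2+2\log j}\Big)\le\frac C{\kappa^2}.\qquad∎$$

## 4. Proof of Theorem 2

**Lemma 6.** For every bounded set $\mathcal B\subset C^\infty(\mathbb T^d)$, $\ \sup_{h\in\mathcal B}|\mu(h)-\pi(h)|=O_2(\varepsilon+T^{-1/2})$.

*Proof.* By elliptic regularity, $L\varphi=h-\pi(h)$ has a solution with $\|\varphi\|_{C^K}\le C\|h\|_{C^K}$. Normalize $\|h\|_{C^K}=1$. The variables
$$N_n=\varphi(x_{n+1})-\varphi(x_n)-\int_n^{n+1}L\varphi(x_u)\,du$$
are bounded, and (B) gives $\mathbb E[N_n\mid\mathcal F_{n-1}]=O_2(\varepsilon)$. After subtracting these conditional means, terms at distance at least two are orthogonal. Summing gives the bound for a single $h$. Expanding $h\in\mathcal B$ in Fourier series gives the supremum. ∎

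**Proof of (a).** Let $\theta$ be the true value and put $D=F_{\theta'}-F_\theta$. Then
$$\Lambda(\theta')-\Lambda(\theta)=T\langle\hat J-F\mu,\hat a^{-1}D\rangle-\tfrac T2\mu(D^\top\hat a^{-1}D).\tag{6}$$
Apply Lemma 6 to the functions $|D|^2/|\theta'-\theta|^2$. Outside an event of probability $C\omega^2$, we have $\mu(|D|^2)\ge c|\theta'-\theta|^2$ for all $\theta'$. In that case
$$\Lambda(\theta')-\Lambda(\theta)\le CT\|\hat J-F\mu\|_*|\theta'-\theta|-cT|\theta'-\theta|^2.\tag{7}$$
Hence $|\hat\theta-\theta|\le C\|\hat J-F\mu\|_*$. Integrating the tail bound in Theorem 1(a) proves the claim. ∎

The same argument applies to an identifiable family of diffusion matrices $a_\theta$. The maximizer of $\langle\hat A,a_\theta\rangle-\frac12\mu(|a_\theta|^2)$ has the rate of Theorem 1(b), outside a further event of probability $C\omega^2$.

**Lemma 7.** In the regime of Theorem 2(b), fix a smooth vector field $\phi$. There are variables $Z_T\Rightarrow N(0,\pi(\phi^\top a\phi))$, with $\pi$ taken at $\theta_0$, such that for every sequence of dyadic lags $\delta\asymp T^{-3/4}$,
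$$\sqrt T\langle J_\delta-F\mu,\phi\rangle=Z_T+o_{\mathbb P}(1).$$

*Proof.* We have $\tau\ll\delta$ and $\sqrt T(\delta+\varepsilon)\to0$, so the term $\eta_t$ in (2) is negligible. Divide $I$ into equal blocks $[t_k,t_{k+1})$ of length $\Delta\asymp T^{-1/2}$. Put
$$p_k(t)=\phi(x_{t_k})\cdot\psi(x_t-x_{t_k}),\qquad D_k=p_k(t_{k+1})-\mathbb E[p_k(t_{k+1})\mid\mathcal F_{t_k}],$$
and $Z_T=T^{-1/2}\sum_kD_k$. Use (A) on $[t_k,t_k+\tau]$ and (B) on the rest of the block. This gives
$$\mathbb E[p_k(t_{k+1})\mid\mathcal F_{t_k}]=O_2(\sqrt\tau+\Delta),$$
$$\mathbb E[p_k(t_{k+1})^2\mid\mathcal F_{t_k}]=\Delta\,(\phi^\top a\phi)(x_{t_k})+O_2(\tau+\Delta^{3/2}+\varepsilon\Delta).$$
Thus $T^{-1}\sum_k\mathbb E[D_k^2\mid\mathcal F_{t_k}]=\mu(\phi^\top a\phi)+o_{\mathbb P}(1)$. This converges to the stated variance, by Lemma 6 and continuity of $\pi$ in $\theta$. Also $T^{-2}\sum_k\mathbb ED_k^4\le C\Delta/T\to0$. The martingale central limit theorem gives the limit of $Z_T$.

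It remains to compare $Z_T$ with (2). For $t$ in block $k$, let $V_t'=\delta^{-1}(p_k(t+2\delta)-p_k(t+\delta))$. Then
$$|\langle V_t,\phi\rangle-V_t'|\le C\delta^{-1}|x_t-x_{t_k}|\,|x_{t+2\delta}-x_{t+\delta}|=O_2(\sqrt{\Delta/\delta}).$$
Since $B$ is bounded, (3) gives
$$\int_I\langle\zeta_t,\phi\rangle\,dt=\sum_kD_k'+O_2(\sqrt{T\Delta}),\qquad D_k'=\int_{t_k}^{t_{k+1}}\big(V'_t-\mathbb E[V_t'\mid\mathcal F_{t-2\delta}]\big)\,dt.$$
The integral of $V_t'$ over the block telescopes to $p_k(t_{k+1})+O_2(\sqrt\delta)$. By (B), $\mathbb E[V_t'\mid\mathcal F_t]=O_2(1)$. Hence $\|D_k'-D_k\|_2\le C(\sqrt\delta+\Delta)=o(\sqrt\Delta)$.

The difference $D_k'-D_k$ is $\mathcal F_{t_k+2\Delta}$-measurable and centred given $\mathcal F_{t_k-\Delta}$. By orthogonality, the sum of these differences has $L^2$ norm $o(\sqrt T)$. ∎

**Proof of (b).** By (5), $j_T-\hat\jmath$ is tight. Since $Z_T$ does not depend on $\delta$, Lemma 7 also holds for $\hat J$. By the Cramér–Wold device,
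$$\xi_T:=\sqrt T\langle\hat J-F\mu,a^{-1}\partial_\theta F_{\theta_0}\rangle\Rightarrow N(0,\mathcal I).$$

Lemma 5 and the definition of $\hat a$ give $\|(\hat a-a)\mu\|_*\to0$ in probability. Testing against $\hat a-a$ gives $\mu(|\hat a-a|^2)\to0$. By Lemma 6, $\mu-\pi\to0$ uniformly on compact subsets of $C^0$. So $\hat a\to a$ in $L^2$, and then in $H$ because $\mathcal A$ is compact.

Now (6) gives, uniformly for bounded $h$,
$$\Lambda(\theta_T+h/\sqrt T)-\Lambda(\theta_T)=h\cdot\xi_T-\tfrac12h^\top\mathcal Ih+o_{\mathbb P}(1).$$
By (7), with probability tending to one the left side is at most $O_{\mathbb P}(1)|h|-c|h|^2$ for all admissible $h$. Therefore $\sqrt T(\hat\theta-\theta_T)=\mathcal I^{-1}\xi_T+o_{\mathbb P}(1)$. The same bound dominates the unnormalized posterior density of $h$. Its normalized density therefore differs from that of $N(\mathcal I^{-1}\xi_T,\mathcal I^{-1})$ by $o_{\mathbb P}(1)$ in $L^1$. ∎

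## 5. The expansion behind Proposition 4

In the next lemma, times are measured on the fast scale. Put $h_s=P_sh-\bar h$ and $L^\varepsilon=L_0+\varepsilon L_1+\varepsilon^2L_2$. Suppose that linear functionals $\nu_s$ satisfy $\nu_s(h)=O(1)$ and
$$\nu_t(h)-\nu_s(h)=\int_s^t\nu_u(L^\varepsilon h)\,du+O(\varepsilon^3(t-s)),\tag{8}$$
$$\nu_t(h-\bar h)=\nu_0(h_t)+\int_0^t\nu_u\big((\varepsilon L_1+\varepsilon^2L_2)h_{t-u}\big)\,du+O(\varepsilon^3).\tag{9}$$
In discrete time the sums omit the upper endpoint, and $h_{t-u}$ becomes $h_{t-u-1}$.

Here each $O(\cdot)$ includes a norm of the test function. The operators $L_i$ and $h\mapsto\bar h$ are bounded, and $h_s$ decays exponentially, each with a finite loss in the scale of norms. For Model S this is (S1) and (S2). For Model D it is proved in Section 6. Only finitely many norms are used.

**Lemma 8.** Under these conditions,
$$\nu_t(h)=\nu_t(\bar h)+O(\varepsilon+e^{-ct}).\tag{10}$$
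Moreover, there is $K_1$ such that for $\varphi=\varphi(x)$ and $t\ge s\ge K_1\ell$,
$$\nu_t(\varphi)-\nu_s(\varphi)-\varepsilon^2\int_s^t\nu_u(L\varphi)\,du=O\big(\varepsilon^3(1+t-s)\big).\tag{11}$$

*Proof.* Equation (10) follows from (9) and the decay of $h_s$. If $k=k(x)$, then $L_0k=0$, so (8) gives
$$\nu_t(k)-\nu_u(k)=O(\varepsilon(t-u)).\tag{12}$$
Applying (10) and then (12), we get for $u\le t$
$$\nu_u(L_1h_v)=\nu_t(\overline{L_1h_v})+O\big(e^{-cv}(\varepsilon+e^{-cu}+\varepsilon(t-u))\big).$$
Insert this in (9). With $h^\sharp=\overline{L_1Gh}$, which is a function of $x$, and a smaller $c$,
$$\nu_t(h)=\nu_t(\bar h)+\varepsilon\nu_t(h^\sharp)+O(\varepsilon^2+e^{-ct}).\tag{13}$$

Let $\varphi_1=GL_1\varphi$, $\varphi_2=G(L_1\varphi_1+L_2\varphi)$ and $\varphi^\varepsilon=\varphi+\varepsilon\varphi_1+\varepsilon^2\varphi_2$. Since $\bar f_0=0$, we have $L^\varepsilon\varphi^\varepsilon=\varepsilon^2L\varphi+O(\varepsilon^3)$. Since $\bar\varphi_1=\bar\varphi_2=0$, equations (10) and (13) give
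$$\nu_s(\varphi^\varepsilon)=\nu_s(\varphi)+\varepsilon^2\nu_s(\varphi_1^\sharp)+O(\varepsilon^3)\qquad(s\ge K_1\ell).$$
Apply (8) to $\varphi^\varepsilon$. By (12), the boundary terms $\varepsilon^2\nu_t(\varphi_1^\sharp)$ and $\varepsilon^2\nu_s(\varphi_1^\sharp)$ differ by $O(\varepsilon^3(t-s))$. This proves (11). ∎

**Proof of Proposition 4 for Model S.** Take $\tilde x=x$ and the filtration of the system. Put
$$\nu_s(h)=\mathbb E[h(x_{r+\varepsilon^2s},y_{r+\varepsilon^2s})\mid\mathcal F_r].$$
Itô's formula gives (8) and (9) without error terms. By (S3), all bounds in Lemma 8 hold with an extra factor $(1+|y_r|)^q$, which is bounded in $L^2$. In slow time the error in (11) is $O(\varepsilon^3+\varepsilon(t-s))$. This gives both forms of (B).

For (A), Itô's formula applied to $\Phi$ gives, for the lift of $x$ to $\mathbb R^d$,
$$x_t-x_s=-\varepsilon\big[\Phi(x_u,y_u)\big]_s^t+\int_s^t(f_1+L_1\Phi+\varepsilon L_2\Phi)\,du+\int_s^t(\sigma+\varepsilon\nabla_x\Phi\,\alpha)\,dW.$$
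The eighth powers of all functions here are bounded by $C(1+|y|^p)$ for some $p$. For $K$ large and $u\ge r+\tau$, (S3) gives $\mathbb E[|y_u|^p\mid\mathcal F_r]\le C(1+\varepsilon|y_r|^p)$. The Burkholder–Davis–Gundy inequality now gives (A) with $w_r=|y_r|^p$. ∎

## 6. Proposition 4 for deterministic dynamics

There are two obstacles. The natural filtration may determine the whole future, and the correctors $Gh$ are only distributions. We condition on noisy observations of the fast variable, and show that the resulting conditional laws can be paired with distributions. The noise is only a device of the proof and does not enter the estimators.

### Step 1. Conditional laws

Let $\chi(y)\propto\exp(-\sqrt{1+|y|^2})$ be a probability density on $\mathbb R^m$. Lift the system to $\mathbb R^d\times\mathbb R^m$. Give $Y_0$ its periodic density multiplied by $\chi/\sum_{k\in\mathbb Z^m}\chi(\cdot+k)$. Let $\xi_n$ be independent variables with density $\chi$, independent of $Y_0$. Put
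$$O_n=Y_n+\xi_n,\qquad\mathcal G_n=\sigma(O_0,\dots,O_n).$$

We have $X_n=\gamma_n(Y_n)$ and $Y_{n+1}=S_n(Y_n)$, where $\gamma_0$ is constant and
$$S_n(y)=g(\gamma_n(y),y),\qquad\gamma_{n+1}=\big(\gamma_n+(\varepsilon f_0+\varepsilon^2f_1)(\gamma_n,\cdot)\big)\circ S_n^{-1}.$$
To justify this recursion, fix $\lambda$ with $\sup\|(\partial_yg)^{-1}\|<\lambda<1$. If $\|D\gamma_n\|_\infty\le C_1\varepsilon$ and $\varepsilon$ is small, then $\|(DS_n)^{-1}\|\le\lambda$. By Hadamard's theorem $S_n$ is a diffeomorphism of $\mathbb R^m$. Then $\|D\gamma_{n+1}\|_\infty\le\lambda(\|D\gamma_n\|_\infty+C\varepsilon)$, which closes the induction for $C_1$ large.

For $j\ge2$, the chain rule and the bounds of lower order give
$$\|D^j\gamma_{n+1}\|_\infty\le(\lambda^j+C_j\varepsilon)\|D^j\gamma_n\|_\infty+C_j\varepsilon.$$
Here $D^jS_n^{-1}$ contains $D^j\gamma_n$ linearly, but is multiplied by a first derivative of size $O(\varepsilon)$. Thus $\|D^j\gamma_n\|_\infty\le C_j\varepsilon$ and $\|D^jS_n^{-1}\|_\infty\le C_j$ for $j\ge1$, up to any fixed order, once $\varepsilon$ is small.

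By Bayes' formula, the density $p_n$ of $Y_n$ given $\mathcal G_n$ satisfies
$$p_{n+1}(y)\propto\chi(O_{n+1}-y)\,p_n(S_n^{-1}y)\,|\det DS_n^{-1}(y)|.$$
All derivatives of $\log\chi$ are bounded. By induction on $j\ge1$,
$$\|D^j\log p_{n+1}\|_\infty\le\lambda^j\|D^j\log p_n\|_\infty+C_j.$$
Hence $|D^jp_n|\le C_jp_n$ for all $n$.

Let $e_{kl}=e^{2\pi i(k\cdot x+l\cdot y)}$ and $\langle l\rangle=1+|l|$. For $|k|\le1/\varepsilon$, the derivatives of $e^{2\pi ik\cdot\gamma_n}p_n$ are bounded in $L^1(\mathbb R^m)$. Integration by parts and the tower property give, for each $q$,
$$|\mathbb E[e_{kl}(X_n,Y_n)\mid\mathcal G_N]|\le C_q\langle l\rangle^{-q}\qquad(N\le n,\ |k|\le1/\varepsilon).\tag{14}$$

### Step 2. Distributional test functions

For $h$ smooth in $x$ with values in distributions on $\mathbb T^m$, put
$$|h|_{j,q}=\max_{i\le j}\sup_x\|D_x^ih(x,\cdot)\|_{(C^q)^*}.$$
Our test functions are those $h$ for which, for every $j$, this is finite for some $q$. The identity
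$$\partial_xU_0h=U_0\partial_xh+\partial_xg\cdot U_0\partial_yh\tag{15}$$
gives $|U_0h|_{j,q+j}\le C|h|_{j,q}$.

We use two standard facts about smooth compact families of expanding maps [20, Chapter 2], [21, Section 8]. First, $\rho_x(y)$ is jointly smooth. Second, for each $q\ge1$ the transfer operators $\mathcal L_x$ satisfy, uniformly in $x$,
$$\Big\|\mathcal L_x^nv-\rho_x\int v\Big\|_{C^q}\le Ce^{-cn}\|v\|_{C^q}.$$
The first fact gives $\|\bar h\|_{C^j}\le C|h|_{j,q}$. We claim that for all $j$ and $q\ge1$ there is $q'$ with
$$|h_n|_{j,q'}\le Ce^{-cn}|h|_{j,q}.\tag{16}$$

For $j=0$ this is the dual of the second fact. For $j\ge1$, let $v_n$ be an $x$-derivative of $h_n$ of order $j$. By (15) and induction, $v_{n+1}=U_0v_n+R_n$, where $R_n$ decays exponentially in some norm $|\cdot|_{0,q'}$. Therefore
$$v_n-\bar v_n=(U_0^nv_0-\bar v_0)+\sum_{i<n}(U_0^{n-1-i}R_i-\bar R_i)$$
decays exponentially. Differentiating $\langle h_n,\rho_x\rangle=0$ expresses $\bar v_n$ through lower derivatives of $h_n$, so it decays too. This proves (16). In particular $G$ and $L$ are well defined, and $F,a$ are smooth.

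### Step 3. The evolution equation

Fix a conditioning time $N$ and define
$$\nu_n(h)=\sum_{|k|\le1/\varepsilon}\sum_l\hat h(k,l)\,\mathbb E[e_{kl}(X_{N+n},Y_{N+n})\mid\mathcal G_N].$$
We have the elementary bounds
$$|\hat h(k,l)|\le C|h|_{j,q}\langle k\rangle^{-j}\langle l\rangle^q,\qquad|e_{kl}|_{j,q}\le C\langle k\rangle^j\langle l\rangle^{-q}.\tag{17}$$
Together with (14), they give $|\nu_n(h)|\le C_q|h|_{d+1,q}$ for every $q$. For smooth $h$, the value $\nu_n(h)$ differs from the true conditional expectation by at most $C\varepsilon^6\|h\|_{C^{d+m+7}}$.

For smooth $h$, Taylor's formula in $x$ gives
$$h(x+\varepsilon f_0+\varepsilon^2f_1,g)=\sum_{i=0}^5\varepsilon^iU_ih+O(\varepsilon^6\|h\|_{C^6}).$$
Here $U_1=L_1$ and $U_2=L_2$. Each $U_i$ is a combination, with smooth coefficients, of operators $U_0D_x^{i'}$ with $i'\le i$. Hence $|U_ih|_{j,q+j}\le C|h|_{j+i,q}$. Consider
$$\mathcal E(h)=\nu_{n+1}(h)-\nu_n\Big(\sum_{i=0}^5\varepsilon^iU_ih\Big).$$
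There is $b$, depending only on $d$ and $m$, such that
$$|\mathcal E(e_{kl})|\le C\varepsilon^6\langle k\rangle^b\langle l\rangle^b\qquad\text{and}\qquad|\mathcal E(e_{kl})|\le C_q\langle k\rangle^b\langle l\rangle^{-q}\ \text{ for every }q.$$
The first bound follows from Taylor's formula and the comparison with true expectations. The second follows by bounding the two terms of $\mathcal E$ separately, using (17).

The geometric mean of these bounds gives $|\mathcal E(e_{kl})|\le C_q\varepsilon^3\langle k\rangle^b\langle l\rangle^{-q}$ for every $q$. The Fourier series of a test function converges in a norm for which $\mathcal E$ is continuous. Summing it gives $|\mathcal E(h)|\le C_q\varepsilon^3|h|_{b+d+1,q}$. Thus, also for distributional $h$,
$$\nu_{n+1}(h)-\nu_n(h)=\nu_n(L^\varepsilon h)+O(\varepsilon^3).$$
Summing over $n$ gives (8). Applying the identity at time $u$ to $h_{t-u-1}$, and summing with (16), gives (9). So Lemma 8 applies, with deterministic constants.

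### Step 4. Proof of (B)

Let $n_0=\lceil C\log(1/\varepsilon)\rceil$ with $C$ large. Put $\mathcal F_t=\mathcal G_{\lfloor t/\varepsilon^2\rfloor+n_0}$, $w_t=0$, and
$$\tilde X_n=\gamma_n\circ S_n^{-1}\circ\dots\circ S_{n+n_0-1}^{-1}(O_{n+n_0}).$$
Then $\tilde x_t=\tilde X_{\lfloor t/\varepsilon^2\rfloor}$ is adapted, and $|\tilde X_n-X_n|\le\varepsilon^4|\xi_{n+n_0}|$. At times after $r+\tau$ these noise variables are independent of $\mathcal F_r$. It therefore suffices to prove (A) and (B) for $x$.

Write $s=(n+\vartheta)\varepsilon^2$ and $t=(n'+\vartheta')\varepsilon^2$, with $\vartheta,\vartheta'\in[0,1)$. For $K$ large, (11) applies between these times. The integral in (B) differs from the corresponding sum by
$$\varepsilon^2\big(\vartheta'L\varphi(X_{n'})-\vartheta L\varphi(X_n)\big).$$
This is always $O(\varepsilon^2)$. If $t-s=2^{-j}\ge\tau$, then $\vartheta=\vartheta'$, and (12) shows that its conditional mean is $O(\varepsilon(t-s))$. This proves both forms of (B).

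### Step 5. Proof of (A)

Let $u_n=f_0(X_n,Y_n)$. By (10), $|\mathbb E[u_n\mid\mathcal G_{n-i}]|\le C(\varepsilon+e^{-ci})$ for $0\le i\le n$. Also, $u_n$ is a $C\lambda^i$-Lipschitz function of $Y_{n+i}$, so it is within $C\lambda^i|\xi_{n+i}|$ of a $\mathcal G_{n+i}$-measurable variable. Decompose
$$u_n=\mathbb E[u_n\mid\mathcal G_{n-n_0}]+\sum_{i>-n_0}d_{n,i},\qquad d_{n,i}=\mathbb E[u_n\mid\mathcal G_{n+i}]-\mathbb E[u_n\mid\mathcal G_{n+i-1}].$$
For $K$ large, $\mathcal F_r\subset\mathcal G_{n-n_0}$ for all relevant $n$. The first term is $O(\varepsilon)$. Given $\mathcal F_r$, the $L^8$ norm of $d_{n,i}$ is at most $C(e^{-c|i|}+\varepsilon\mathbf 1_{i\le0})$.

For fixed $i$, the $d_{n,i}$ are martingale differences in $n$. By Burkholder's inequality, a sum of $k$ consecutive $u_n$ has conditional $L^8$ norm at most $C\sqrt k(1+n_0\varepsilon)+Ck\varepsilon$. The corresponding increment of $X$ therefore has norm at most $C(\varepsilon\sqrt k+\varepsilon^2k)$. Since $\varepsilon^2k\le t-s+\varepsilon^2$, this is (A). ∎

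## 7. Proof of Theorem 3

**(a)** Put $Q=(a')^{1/2}-a^{1/2}$, which is $O(\varepsilon)$ in every $C^j$. Take $y=(v,z)\in\mathbb R^d\times\mathbb R^d$ with $y_0=0$ and
$$dv=-\varepsilon^{-2}v\,dt+\varepsilon^{-1}dW,\qquad dz=(-\varepsilon^{-2}z+\varepsilon^{-1}b(x))\,dt,$$
$$\alpha=a^{1/2},\qquad f_0=Q(x)v+\varepsilon z,\qquad f_1=F-\varepsilon^{-1}f_0.$$
Then $dx=F(x)\,dt+a^{1/2}(x)\,dW$, whatever $Q$ and $b$ are.

On the other hand $\Phi=f_0$, so $\sigma=(a')^{1/2}$ and (1) gives the homogenized diffusion $a'$. It gives the homogenized drift $F+\varepsilon b+R$, where $R$ does not depend on $b$ and is $O(\varepsilon)$ in every $C^j$. Choose $b=(F'-F-R)/\varepsilon$. Conditions (S1)–(S3) hold uniformly. The same construction with $(F',a')=(F,a)$ gives the other system.

**(b)** For $\theta$, take two ordinary diffusions with the same $a$ and with parameters $cT^{-1/2}$ apart. By Girsanov's theorem their relative entropy is at most $1/8$. By Pinsker's inequality their total variation distance is at most $1/4$. So under one of them, any estimator errs by at least half the separation with probability at least $3/8$.

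For $a$, let $m=\lfloor\ell/4\rfloor$ and $0<\gamma\le\sqrt\varepsilon$. The Laguerre functions
$$\lambda_i(s)=\sqrt2\,e^{-s}\sum_{n=0}^i\binom in\frac{(-2s)^n}{n!}$$
are orthonormal in $L^2(0,\infty)$, and $\int_0^\infty\lambda_i=\sqrt2(-1)^i$. Hence $k=\gamma m^{-1/2}\sum_{i<m}(-1)^i\lambda_i$ satisfies
$$\|k\|_{L^2}=\gamma,\qquad\int_0^\infty k=\gamma\sqrt{2m}.$$

Let $\mathbf e_0,\dots,\mathbf e_{m-1}$ be the standard basis of $\mathbb R^m$. Let $N$ be the nilpotent shift $\mathbf e_n\mapsto\mathbf e_{n+1}$, and put $\Gamma=\mathrm{Id}-N/2$. Then $\|e^{-\Gamma s}\|\le e^{-s/2}$, and $e^{-\Gamma s}\mathbf e_0$ has coordinates $e^{-s}(s/2)^n/n!$. Thus $k(s)=v\cdot e^{-\Gamma s}\mathbf e_0$ for a vector $v$. Since $\sum_n\binom in4^n=5^i$, we have $|v|\le\gamma5^m\le1$.

Consider the system
$$dx^1=\varepsilon^{-1}v\cdot y\,dt+dW^1,\qquad dy=-\varepsilon^{-2}\Gamma y\,dt+\varepsilon^{-1}\mathbf e_0\,dW^1,\qquad y_0=0,$$
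where the other slow coordinates are independent Brownian motions. The fast process contracts at rate $1/2$, and its covariance has trace at most $1$. So (S1)–(S3) hold with constants independent of $m$.

Here $\Phi^1=v\cdot\Gamma^{-1}y$. By (1), $F=0$, the matrix $a$ is constant, and
$$a_{11}=(1+\gamma\sqrt{2m})^2.\tag{18}$$
Let $P$ be the law of the slow path. Let $P_0$ be the Brownian law, which corresponds to $v=0$ and $a_{11}=1$. Since $v\cdot y_t=\varepsilon^{-1}\int_0^tk((t-s)/\varepsilon^2)\,dW^1_s$, we have $\mathbb E(v\cdot y_t)^2\le\gamma^2$. The entropy bound for Brownian motion with an adapted drift gives
$$\mathrm{KL}(P\,\|\,P_0)\le\frac1{2\varepsilon^2}\int_0^T\mathbb E(v\cdot y_t)^2\,dt\le\frac{T\gamma^2}{2\varepsilon^2}.\tag{19}$$
Take $\gamma=\varepsilon/(2\sqrt T)$. The entropy is then at most $1/8$, while $a_{11}-1\ge c\varepsilon\sqrt{\ell/T}$. Conclude as for $\theta$.

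**(c)** Use the same systems with $\varepsilon_n=4^{-n}$ and $\gamma_n=\varepsilon_n\sqrt{\log n/(4T)}$. Call their laws $P_n$, and put $r_n=a_{11}-1$. By (18) and (19),
$$r_n\asymp\varepsilon_n\sqrt{n\log n/T},\qquad r_{n+1}/r_n\to\tfrac14,\qquad\mathrm{KL}(P_n\|P_0)\le\tfrac18\log n.$$
The events $E_n=\{|\tilde a_{11}-1-r_n|\le r_n/2\}$ are disjoint for large $n$, because $\tilde a$ does not depend on $n$. So $\sum_nP_0(E_n)<\infty$, and $P_0(E_n)\le1/n$ for infinitely many $n$. For those $n$, the entropy inequality gives
$$P_n(E_n)\le\frac{\mathrm{KL}(P_n\|P_0)+\log2}{\log(1/P_0(E_n))}\le\frac18+o(1).$$
Since $\ell=n\log4$, this proves (c).

**(d)** Put $D=F_\theta-F_{\theta_0}$ and $u=\sigma^\top a^{-1}D$. Replace $f_1$ by $f_1+\alpha u$ and $g_1$ by $g_1+\beta u$. This leaves $L_0$, $\Phi$, $\sigma$ and $a$ unchanged, and increases the constants in (S1) by $O(|\theta-\theta_0|)$. By (1), the homogenized drift becomes
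$$F_{\theta_0}+\overline{(\alpha+\nabla_y\Phi\,\beta)u}=F_{\theta_0}+\overline{\sigma\sigma^\top}a^{-1}D=F_\theta.$$
The modification amounts to adding the bounded drift $u$ to $W$. By Girsanov's theorem, the log-likelihood ratio of the full observation is
$$\int_0^Tu\cdot dW-\tfrac12\int_0^T|u|^2\,dt.$$

For smooth $k(x,y)$, Itô's formula applied to $\varepsilon^2Gk$ gives $T^{-1}\int_0^T(k-\bar k)\,dt=O_2(\varepsilon)$. Also $\overline{|u|^2}=D^\top a^{-1}D$. With $\theta=\theta_0+h/\sqrt T$, Lemma 6 therefore gives $\int_0^T|u|^2dt\to h^\top\mathcal Ih$ in probability.

The stochastic integral equals $h\cdot\xi_T+o_{\mathbb P}(1)$, where
$$\xi_T=T^{-1/2}\int_0^T\partial_\theta F_{\theta_0}^\top a^{-1}\sigma\,dW\Rightarrow N(0,\mathcal I)$$
by the martingale central limit theorem. This is local asymptotic normality with information $\mathcal I$. ∎
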